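\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PT}{\mathcal{PT}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
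\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand\theass{(\Roman{ass})}

\begin{document}

\title[Spinning bound states of the Einstein--Dirac--Maxwell system]{Bifurcation of spinning bound states in the Einstein--Dirac--Maxwell system with a single spinor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Einstein--Dirac--Maxwell system for a single massive spinor field has smooth, stationary, asymptotically flat bound states whenever $Gm^2\neq e^2$. For small couplings they can be normalized to one particle. They bifurcate from the upper edge of the mass gap if $Gm^2>e^2$ and from the lower edge if $Gm^2<e^2$, and their envelope is the ground state of the Choquard equation. At the lower edge the ADM mass is negative. The angular momentum is exactly one half of the particle number, and the gyromagnetic ratio tends to $2$ at the bifurcation point. Earlier existence proofs with gravity required a spherically symmetric pair of spinors and $Gm^2>e^2$.
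\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The subject of this article is the Einstein--Dirac--Maxwell (EDM) system
\begin{equation}\label{E:EDM}
\left\{\begin{aligned}
&\ri\gamma^\mu D_\mu\Psi=m\Psi,\\
&\nabla_\mu F^{\mu\nu}=4\pi e\,\cJ^\nu,\\
&R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=8\pi G\,(T^D_{\mu\nu}+T^M_{\mu\nu})
\end{aligned}\right.
\end{equation}
for a Lorentzian metric $g$ on $\R^4$, a potential $A$ with $F=\dd A$, and one classical spinor field $\Psi:\R^4\to\C^4$. The sources are
\begin{gather*}
\cJ^\mu=\bar\Psi\gamma^\mu\Psi,\qquad
T^D_{\mu\nu}=\tfrac12\Real\big(\ri\bar\Psi\gamma_\mu D_\nu\Psi+\ri\bar\Psi\gamma_\nu D_\mu\Psi\big),\\
4\pi T^M_{\mu\nu}=-F_{\mu\lambda}F_\nu{}^\lambda+\tfrac14g_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma}.
\end{gather*}
We use Gaussian units in which $\hbar$ and the speed of light equal one. The signature is that of $\eta=\diag(1,-1,-1,-1)$, and $R_{\mu\nu}=\pa_\lambda\Gamma^\lambda_{\mu\nu}-\dots$. With the Pauli matrices $\sigma_j$ we put
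\[
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
\alpha^j=\begin{pmatrix}0&\sigma_j\\\sigma_j&0\end{pmatrix},\quad
\hat\gamma^0=\beta,\quad \hat\gamma^j=\beta\alpha^j,\quad \bar\Psi=\Psi^\dagger\beta .
\]
In an orthonormal frame $E_a=E_a^\mu\pa_\mu$ one has $\gamma^\mu=E^\mu_a\hat\gamma^a$ and
\[
D_\mu=\nabla_\mu+\ri eA_\mu,\qquad
\nabla_\mu\Psi=\pa_\mu\Psi+\tfrac14\,g(E_a,\nabla_\mu E_b)\,\hat\gamma^a\hat\gamma^b\Psi .
\]

By a \emph{bound state} we mean a smooth solution of the following kind. The fields $g$, $A$, $E_a$ are independent of $t$ and tend to $\eta$, $0$, $\pa_a$ as $r=|x|\to\infty$. The spinor is a standing wave $\Psi=\re^{-\ri\omega t}\psi(x)$ with finite and nonzero particle number
\[
N=\int_{\R^3}\cJ^0\sqrt{|g|}\,\dd x .
\]
A bound state with $N=1$ is one particle held together by its own fields.

To our knowledge it has not been proved that \eqref{E:EDM} has any bound state, even for $e=0$. The obstacle is that a nonzero spinor field is never spherically symmetric, not even up to a constant phase. For this reason Finster, Smoller and Yau \cite{FSY1,FSY2} replaced the single field by two fields in a singlet state, which leads to ordinary differential equations, and the existence theory has stayed in that setting. Bound states of \eqref{E:EDM} itself are known from numerical computations \cite{HPRS1,HPRS2}. We prove their existence under one condition.

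\begin{ass}\label{ass:coupling}
The constants $G>0$, $m>0$ and $e\in\R$ satisfy $Gm^2\neq e^2$.
\end{ass}

The free Dirac operator $-\ri\alpha^j\pa_j+m\beta$ has the spectral gap $(-m,m)$. At the edge $sm$, where $s=\pm1$, its modes are the constant spinors in the eigenspace $\{\beta=s\}$. We look for bound states with
\begin{equation}\label{E:omega}
\omega=sm\big(1-\tfrac12\eps^2\big),\qquad \psi(x)\approx(m\eps)^{3/2}u(m\eps x),\qquad \beta u=su .
\end{equation}
Write $\cN f=|\cdot|^{-1}*f$ for the Newtonian potential. To leading order the envelope satisfies the effective equation
\begin{equation}\label{E:eff}
-\Delta u+u=\frac{2s(Gm^2-e^2)}{\eps}\,\cN(|u|^2)\,u .
\end{equation}
Testing with $u$ shows that a nonzero decaying solution requires a positive coefficient on the right. The couplings therefore select the edge, and from now on
\[
s={\rm sign}(Gm^2-e^2).
\]
Let $Q$ be the positive radial ground state of the Choquard equation
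\begin{equation}\label{E:Choq}
-\Delta Q+Q=2\,\cN(Q^2)\,Q\quad\text{in }\R^3,
\end{equation}
and let $\|Q\|$ be its $L^2$ norm. Let $\chi$ be the first standard basis vector of $\C^4$ if $s=1$, and the third if $s=-1$. The formal approximation with particle number $N$ is
\begin{equation}\label{E:form}
\psi_{\rm form}(x)=N^{1/2}(m\eps)^{3/2}\,\|Q\|^{-1}Q(m\eps x)\,\chi .
\end{equation}

The linearization of \eqref{E:eff} at this profile has a six-dimensional kernel, which comes from the position, the spin direction and the phase. We remove these three contributions, in this order, by the conditions
\begin{equation}\label{E:sym}
\begin{gathered}
\psi(-x)=s\beta\psi(x),\qquad
\psi(O_\varphi x)=\diag(1,\re^{\ri\varphi},1,\re^{\ri\varphi})\,\psi(x),\\
\psi(x_1,-x_2,x_3)=s\beta\,\psi(x)^* .
\end{gathered}
\end{equation}
Here $O_\varphi$ is the rotation by $\varphi$ about the $x_3$-axis and $*$ is complex conjugation. The last condition is a $\PT$-symmetry: it combines time reversal with a reflection.

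Our main result follows. In it $\I$ is the $4\times4$ identity matrix and $\vartheta=r^{-3}(x_1\dd x_2-x_2\dd x_1)$.

\begin{theorem}\label{T:main}
There are absolute constants $\nu_0,c>0$ with the following property. Assume \ref{ass:coupling}, put $\kappa=Gm^2+e^2$, and let $0<\kappa N\le\nu_0$. Then \eqref{E:EDM} has an axisymmetric, geodesically complete bound state with particle number $N$ which satisfies \eqref{E:sym} and the following.
\begin{itemize}
\item[(i)] The frequency is given by \eqref{E:omega} with
\[
\eps=|Gm^2-e^2|\,N\,\|Q\|^{-2}\big(1+O(\kappa^2N^2)\big),
\]
and for all $x\in\R^3$
\[
|\psi(x)-\psi_{\rm form}(x)|\le c\,\kappa N\cdot N^{1/2}(m\eps)^{3/2}\,\re^{-m\eps r/2}.
\]
\item[(ii)] As $r\to\infty$,
\begin{align*}
g&=\eta-\frac{2GM}{r}\,\I+O(r^{-3/2}),& A_0&=\frac qr+O(r^{-3/2}),\\
g_{0j}\dd x^j&=2GJ\,\vartheta+O(r^{-9/4}),& A_j\dd x^j&=-\mathfrak m\,\vartheta+O(r^{-9/4}),
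\end{align*}
and these expansions may be differentiated twice. The charge, angular momentum, ADM mass and magnetic moment are
\begin{align*}
q&=eN,& M&=smN\big(1+O(\kappa^2N^2)\big),\\
J&=\frac N2,& \mathfrak m&=\frac{seN}{2m}\big(1+O(\kappa^2N^2)\big).
\end{align*}
\end{itemize}
The constants implied in $O(\kappa^2N^2)$ are absolute.
\end{theorem}

\begin{remark}
If $Gm^2+e^2\le\nu_0$, we may take $N=1$. This gives a one-particle solution with charge $e$ and spin exactly $1/2$ for every ratio $e^2/(Gm^2)\neq1$. For $e\neq0$ the gyromagnetic ratio $2M\mathfrak m/(qJ)$ equals $2+O(\kappa^2N^2)$. We have not computed $\nu_0$, and we make no claim for $Gm^2=e^2$, where \eqref{E:eff} loses its nonlinear term.
\end{remark}

\begin{remark}
For $e^2>Gm^2$, which is the case for all known charged elementary particles, Theorem \ref{T:main} gives complete, smooth, stationary spacetimes on $\R^4$ with \emph{negative} ADM mass. The positive mass theorem does not apply because the classical Dirac field has negative energy density at the lower edge. At that edge gravity acts repulsively and the binding is electrostatic.
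\end{remark}

\begin{remark}
For the spherically symmetric two-spinor model, the numerical solutions of \cite{FSY1,FSY2} were confirmed near $\omega=m$ by Rota Nodari \cite{RN1} and Stuart \cite{St} for $e=0$, and by Rota Nodari \cite{RN2} for $e^2<Gm^2$. See \cite{Kus} for recent work on an extension of this model. Without gravity, bound states of a single spinor coupled to the Maxwell field were found variationally by Esteban, Georgiev and S\'er\'e \cite{EGS}. Comech and Stuart \cite{CS} obtained them by bifurcation from $\omega=-m$ and identified the Choquard limit at that edge. Theorem \ref{T:main} treats one spinor together with the full Einstein equations, at both edges. The relation $J=N/2$ appears in \cite{HPRS1,HPRS2} for the solutions computed there.
\end{remark}

\begin{remark}
The plan of the proof is taken from the work of Dohnal and Pelinovsky \cite{DP} on the periodic Gross--Pitaevskii equation. One splits the field into its component along the modes at a spectral edge and a slaved remainder. One then removes the leading slaved terms by a change of variables, and inverts the linearized envelope equation in a subspace fixed by an antilinear symmetry. For Dirac equations the corresponding scaling of large and small components goes back to Ounaies \cite{Ou} and is used in \cite{RN1,St,CS}. Solving the stationary Einstein equations in harmonic coordinates and recovering the gauge afterwards follows \cite{He,ABS}. Our frame is the analogue of the one in \cite{BG}.
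\end{remark}

Section \ref{S:red} fixes the gauge and collects the symmetries and the linear theory. Section \ref{S:NL} constructs the bound states and proves part (i) of Theorem \ref{T:main}, and Section \ref{S:far} proves part (ii). Section \ref{S:uniq} shows that the symmetry conditions do not exclude any nearby solution.

\section{The reduced system and its symmetries}\label{S:red}

Put
\[
\theta_1=\frac{Gm^2}{\kappa},\qquad\theta_2=\frac{e^2}{\kappa},\qquad\tau=s(\theta_1-\theta_2)\in(0,1],
\]
so that $\theta_{1,2}=\frac12(1\pm s\tau)$. We substitute
\begin{equation}\label{E:units}
g_{\mu\nu}=\tilde g_{\mu\nu}(m\,\cdot),\qquad A_\mu=\frac{me}{\kappa}\tilde A_\mu(m\,\cdot),\qquad\Psi=\frac{m^{3/2}}{\kappa^{1/2}}\tilde\Psi(m\,\cdot)
\end{equation}
and drop the tildes. It then suffices to solve \eqref{E:EDM} with $m=1$ and $D=\nabla+\ri\theta_2A$, with the Maxwell source $4\pi\cJ$, and with the Einstein source $8\pi\theta_1T$, where $T=T^D+\theta_2T^M$. The particle number in these units is $\kappa N$.

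For $g$ close to $\eta$ we choose the frame
\begin{equation}\label{E:frame}
(E^\mu_a)=(\eta^{-1}g)^{-1/2},
\end{equation}
defined by the binomial series. It is orthonormal because $\eta^{-1}g$ is self-adjoint with respect to $\eta$. With
\[
\ell=\nabla^\mu A_\mu,\qquad H_\nu=g_{\nu\lambda}g^{\rho\sigma}\Gamma^\lambda_{\rho\sigma},
\]
the \emph{reduced system} is
\begin{equation}\label{E:red}
\left\{\begin{aligned}
&\ri\gamma^\mu D_\mu\Psi=\Psi,\\
&\nabla^\mu F_{\mu\nu}+\nabla_\nu\ell=4\pi\cJ_\nu,\\
&R_{\mu\nu}-\nabla_{(\mu}H_{\nu)}=8\pi\theta_1\big(T_{\mu\nu}-\tfrac12g_{\mu\nu}\tr_gT\big).
\end{aligned}\right.
\end{equation}
The left side of the second equation is $g^{\rho\sigma}\pa_\rho\pa_\sigma A_\nu$ plus terms of the types $\pa g\,\pa A$, $A\,\pa^2g$ and $A\,\pa g\,\pa g$. The left side of the third is $-\frac12g^{\rho\sigma}\pa_\rho\pa_\sigma g_{\mu\nu}$ plus terms of the type $\pa g\,\pa g$. All coefficients are analytic in $g$. We also recall the Noether identities of the Dirac action: on any background $(g,A)$, a solution of the Dirac equation satisfies
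\begin{equation}\label{E:cons}
\nabla_\mu\cJ^\mu=0,\qquad\nabla^\mu T^D_{\mu\nu}=\theta_2F_{\nu\mu}\cJ^\mu .
\end{equation}

\begin{lemma}\label{L:sym}
Let $\Lambda=\diag(\pm1,O)$ with $O\in O(3)$. Let $S:\C^4\to\C^4$ be unitary for the upper sign and antiunitary for the lower sign, with
\begin{equation}\label{E:lift}
S^{-1}(\ri\hat\gamma^a)S=\Lambda^a{}_b\,(\ri\hat\gamma^b).
\end{equation}
Then $S\beta=\beta S$, and \eqref{E:red} is equivariant under
\[
(g,A,\Psi)\mapsto(\Lambda_*g,\ \pm\Lambda_*A,\ S\Psi\circ\Lambda^{-1}).
\]
This map preserves the class of standing waves of frequency $\omega$.
\end{lemma}

\begin{proof}
We have $S\,\ri=\pm\ri\,S$, so \eqref{E:lift} with $a=0$ gives $S\beta=\beta S$. The frame \eqref{E:frame} is conjugated by $\Lambda$. The operator $\ri\gamma^\mu\nabla_\mu$ is built from the frame and the matrices $\ri\hat\gamma^a$ with real coefficients, so $S$ intertwines it with its transform. The same holds for $\ri A$ because of the sign in front of $\Lambda_*A$. Since $S$ preserves $\Real(\Psi_1^\dagger\Psi_2)$, the sources become $\Lambda_*T^D$ and $\pm\Lambda_*\cJ$. All other terms are tensorial under linear changes of coordinates. The last claim follows from $S\re^{-\ri\omega t}=\re^{\mp\ri\omega t}S$.
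\end{proof}

The matrices $\hat\gamma^0,\hat\gamma^1,\hat\gamma^3$ are real and $\hat\gamma^2$ is imaginary. One checks \eqref{E:lift} directly for the pairs
\begin{align*}
\Lambda&=\diag(1,-1,-1,-1),& S\psi&=s\beta\psi,\\
\Lambda&=\diag(1,O_\varphi),& S\psi&=\diag(1,\re^{\ri\varphi},1,\re^{\ri\varphi})\psi,\\
\Lambda&=\diag(-1,1,-1,1),& S\psi&=s\beta\psi^* .
\end{align*}
Let $\cG$ be the group which they generate. For the spinor, $\cG$-invariance is \eqref{E:sym}.

Next we introduce weighted H\"older spaces on $\R^3$, with $\langle y\rangle=(1+|y|^2)^{1/2}$:
\begin{align*}
\|f\|_{\cC^k_p}&=\|f\|_{C^{k,1/2}(|y|<2)}+\sup_{\rho\ge1}\rho^p\|f(\rho\,\cdot)\|_{C^{k,1/2}(1<|y|<3)},\\
\|f\|_{\cE^k}&=\|\re^{\langle y\rangle/2}f\|_{C^{k,1/2}(\R^3)} .
\end{align*}
We have the continuous inclusions $\cC^k_p\cdot\cC^k_{p'}\subset\cC^k_{p+p'}$, $\pa\,\cC^{k+1}_p\subset\cC^k_{p+1}$, $\cC^k_0\cdot\cE^k\subset\cE^k$, and $\cE^k\subset\cC^k_p$ for every $p$. The projections associated with the edge, and the limiting Dirac operator, are
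\[
\Pi_\pm=\tfrac12(1\pm s\beta),\qquad \cP=-\ri\alpha^j\pa_j,\qquad\cD=s\cP+\tfrac12\Pi_+-2\Pi_- .
\]
Note that $\Pi_\pm\alpha^j=\alpha^j\Pi_\mp$ and $\cP^2=-\Delta$.

\begin{lemma}\label{L:lin}
{\rm(a)} For $0<p<1$ and $k\ge0$, the map $\Delta:\cC^{k+2}_p\to\cC^k_{p+2}$ is an isomorphism with inverse $-\frac1{4\pi}\cN$.

{\rm(b)} Let $f\in\cC^0_{p+2}$. If $1<p<2$, then on $\{|y|\ge1\}$ the function $\cN f-|y|^{-1}\int f$ has $\cC^2_p$ norm at most $c\|f\|_{\cC^0_{p+2}}$. For $2<p<3$ the same holds after subtracting also $|y|^{-3}y\cdot\int zf(z)\dd z$.

{\rm(c)} The map $\cD:\cE^2\to\cE^1$ is an isomorphism.
\end{lemma}

\begin{proof}
The pointwise bounds in (a) and (b) follow by splitting the integral defining $\cN f(y)$ at $|z|=|y|/2$ and expanding $|y-z|^{-1}$ in the inner region. Schauder estimates on annuli give the bounds for the derivatives, and the maximum principle gives injectivity. In the same way, the kernel $\re^{-|y|}/(4\pi|y|)$ shows that $1-\Delta:\cE^{k+2}\to\cE^k$ is an isomorphism. Part (c) now follows because the product of $\cD$ and $s\cP+2\Pi_+-\frac12\Pi_-$, in either order, is $1-\Delta$.
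\end{proof}

Finally we quote the known facts about \eqref{E:Choq}. The ground state $Q$ exists and is unique \cite{Lieb}. It is smooth, and all its derivatives are $O(\re^{-a|y|})$ for each $a<1$. Put
\[
L_-=-\Delta+1-2\cN(Q^2),\qquad L_+f=L_-f-4Q\,\cN(Qf).
\]
On real functions in $H^2(\R^3)$,
\begin{equation}\label{E:kernels}
\ker L_-={\rm span}\{Q\},\qquad\ker L_+={\rm span}\{\pa_1Q,\pa_2Q,\pa_3Q\}.
\end{equation}
The first identity holds because $Q>0$. The second is the nondegeneracy theorem of Lenzmann \cite{Len}, applied to $\sqrt2\,Q$.

\section{Construction of the bound states; proof of Theorem \ref{T:main}(i)}\label{S:NL}

Let $\delta$ be a small parameter of either sign, and set $\eps=\tau\delta$ and $y=\eps x$. We use the ansatz
\begin{equation}\label{E:ansatz}
\begin{gathered}
\omega=s(1-\tfrac12\eps^2),\qquad g=\eta+\theta_1\eps\delta\,h(y),\qquad A=\eps\delta\,B(y),\\
\psi=(\eps^3\delta)^{1/2}\big(U(y)+\eps V(y)\big),\qquad U=\Pi_+\Phi,\quad V=\Pi_-\Phi .
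\end{gathered}
\end{equation}
Two small parameters occur because the gravitational and electric potentials nearly cancel when $\tau$ is small. The unknowns are a real symmetric matrix $h$, a real covector $B$ and a spinor $\Phi$, in the real Banach space
\[
\cX=\cC^3_{3/4}\times\cC^3_{3/4}\times\cE^2 .
\]
The construction has four steps.
\begin{enumerate}
\item Expand \eqref{E:red} in the variables \eqref{E:ansatz}.
\item Subtract the Newtonian parts of $h$ and $B$. The system then becomes regular for all $\tau\in[0,1]$.
\item Solve the system in the $\cG$-invariant subspace, where its linearization is invertible.
\item Show that $\ell=0$ and $H=0$.
\end{enumerate}
Throughout, $c$ and the constants implied by $O(\cdot)$ in powers of $\eps$ and $\delta$ are independent of $\delta$ and $\tau$. Assumption \ref{ass:coupling} corresponds to $\tau>0$ and $\theta_1>0$. The remaining values of $\tau\in[0,1]$ are included for compactness, and the identities below extend to them by continuity.

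\subsection{Preliminary expansions}

\begin{lemma}\label{L:exp}
For $\delta\neq0$ the reduced system \eqref{E:red} is equivalent to
\begin{align}
\Delta h&=8\pi s|U|^2\,\I+\eps\cR_1,\label{E:h}\\
-\Delta B&=4\pi|U|^2\,\dd t+\eps\cR_2,\label{E:B}\\
\cD\Phi+\tau^{-1}WU&=\delta\cR_3,\qquad W=\tfrac12\theta_1h_{00}+s\theta_2B_0 .\label{E:Phi}
\end{align}
The maps $\cR_1,\cR_2$ take values in $\cC^1_{7/2}$, and $\cR_3$ takes values in $\cE^1$. They are real analytic in $(h,B,\Phi,\delta,\tau)$ for $(h,B,\Phi)$ in any fixed ball of $\cX$, small $|\delta|$, and $\tau\in[0,1]$.
\end{lemma}

\begin{proof}
We regard $\eps$ and $\delta$ as independent until the last step. Each $x$-derivative of a function of $y$ produces a factor $\eps$. Divide the Maxwell equation by $\eps^3\delta$ and the Einstein equation by $\frac12\theta_1\eps^3\delta$.

The terms without the spinor give $-\Delta B$ and $\Delta h$, respectively, plus $\eps\delta$ times a finite sum of \emph{vacuum terms}. A vacuum term is an analytic function of $\theta_1\eps\delta h$ multiplied by a monomial in $h$, $B$ and their derivatives. The monomial has degree at least two and contains exactly two derivatives. The contribution of $T^M$ is of this kind. Each vacuum term lies in $\cC^1_{7/2}$, since $\frac34+\frac34+2=\frac72$.

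The terms containing the spinor are quadratic in $(\Phi,\pa\Phi)$ and lie in $\cE^1$. They are analytic in $(\eps,\delta)$. At $\eps=0$ we have $g=\eta$, $D_0=-\ri s$ and $D_j=0$, and moreover $U^\dagger\alpha^jU=0$. Hence, at $\eps=0$, the rescaled sources are $\cJ=|U|^2\dd t$ and $T^D=s|U|^2\dd t^2$. Since $\dd t^2-\frac12\eta=\frac12\I$, we obtain \eqref{E:h} and \eqref{E:B}.

For the Dirac equation, note that $E=\I-\frac12\theta_1\eps\delta\,\eta^{-1}h+O(\eps^2\delta^2)$ and that the spin connection is $O(\eps^2\delta)$. Multiplication by $\beta$ gives
\begin{equation}\label{E:Dirac-exp}
\big\{\omega-\beta-\eps\cP-s\eps\delta W-\eps\delta\,\alpha^jW_j+\eps^2\delta\,\cR\big\}(U+\eps V)=0 .
\end{equation}
Here $W_j=\frac s2\theta_1h_{0j}+\theta_2B_j$, and $\cR$ is a first-order linear operator whose coefficients lie in $\cC^2_0$ and are analytic in $(h,B,\eps,\delta,\theta_1,\theta_2)$. We have
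\[
(\omega-\beta)U=-\tfrac s2\eps^2U,\qquad(\omega-\beta)V=s\big(2-\tfrac12\eps^2\big)V .
\]
Apply $-s\eps^{-2}\Pi_+$ and $-s\eps^{-1}\Pi_-$ to \eqref{E:Dirac-exp}, and then put $\eps=\tau\delta$. This yields
\[
\tfrac12U+s\cP V+\tau^{-1}WU=\delta\,\Pi_+\cR_3,\qquad s\cP U-2V=\delta\,\Pi_-\cR_3,
\]
where $\cR_3$ contains no negative power of $\tau$ or $\delta$. The sum of these equations is \eqref{E:Phi}.

All the maps involved are compositions of bounded multilinear maps and of convergent power series in the Banach algebra $\cC^3_0$. They are therefore analytic.
\end{proof}

\subsection{Components $h$ and $B$}

Equation \eqref{E:Phi} is singular at $\tau=0$. To remove the singularity we write
\begin{equation}\label{E:hat}
h=-2s\,\cN(|U|^2)\,\I+\tau\hat h,\qquad B=\cN(|U|^2)\,\dd t+\tau\hat B .
\end{equation}
By Lemma \ref{L:lin}(a), $U\mapsto\cN(|U|^2)$ is a bounded quadratic map from $\cE^2$ to $\cC^3_{3/4}$. Since $s(\theta_1-\theta_2)=\tau$,
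\[
\tau^{-1}W=-\cN(|U|^2)+\hat W,\qquad\hat W=\tfrac12\theta_1\hat h_{00}+s\theta_2\hat B_0 .
\]
Thus \eqref{E:h}--\eqref{E:Phi} become $\cF(X,\delta,\tau)=0$, where $X=(\hat h,\hat B,\Phi)\in\cX$ and
\begin{equation}\label{E:F}
\cF(X,\delta,\tau)=\begin{pmatrix}\Delta\hat h-\delta\cR_1\\ -\Delta\hat B-\delta\cR_2\\ \cD\Phi-\cN(|U|^2)U+\hat WU-\delta\cR_3\end{pmatrix}.
\end{equation}
The map $\cF$ is analytic, with values in $\cY=\cC^1_{11/4}\times\cC^1_{11/4}\times\cE^1$.

The substitutions \eqref{E:ansatz} and \eqref{E:hat} commute with the maps of Lemma \ref{L:sym}, and so do the operations performed in Lemma \ref{L:exp}. Hence $\cF$ is equivariant. In particular it maps the subspace $\cX_\cG$ of $\cG$-invariant elements into the corresponding subspace $\cY_\cG$.

\subsection{Component $\Phi$}

Put
\[
U_0=Q\chi,\qquad V_0=\tfrac s2\cP U_0,\qquad\Phi_0=U_0+V_0,\qquad X_0=(0,0,\Phi_0).
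\]
Then $X_0\in\cX_\cG$, and \eqref{E:Choq} gives $\cF(X_0,0,\tau)=0$ for every $\tau$. The derivative $\pa_X\cF(X_0,0,\tau)$ is triangular. Its diagonal entries are $\Delta$, $-\Delta$ and
\[
\cL\Phi=\cD\Phi-\cN(Q^2)U-2\,\cN(\Real U_0^\dagger U)\,U_0 .
\]
Let $\chi'$ be the standard basis vector following $\chi$, so that $\chi,\chi'$ span the range of $\Pi_+$.

\begin{lemma}\label{L:Jac}
The operator $\cL:\cE^2\to\cE^1$ is Fredholm of index zero. Its kernel consists of the spinors $U+\frac s2\cP U$ with
\begin{equation}\label{E:kerL}
U\in{\rm span}_\R\{\pa_1Q\,\chi,\ \pa_2Q\,\chi,\ \pa_3Q\,\chi,\ Q\chi',\ \ri Q\chi',\ \ri Q\chi\}.
\end{equation}
Its restriction to the $\cG$-invariant subspaces is an isomorphism.
\end{lemma}

\begin{proof}
The functions $\cN(Q^2)$ and $\re^{\langle y\rangle/2}Q$ vanish at infinity together with their derivatives. By the Arzel\`a--Ascoli theorem, $\cL-\cD:\cE^2\to\cE^1$ is compact. Both $\cL$ and $\cD$ commute with $\cG$. By Lemma \ref{L:lin}(c), $\cL$ is Fredholm of index zero, both on the full spaces and on the invariant ones.

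Let $\cL\Phi=0$. The $\Pi_-$ component gives $V=\frac s2\cP U$. Write $U=(f_1+\ri f_2)\chi+f_3\chi'$ with $f_1,f_2$ real and $f_3$ complex. The $\Pi_+$ component then reads
\[
L_+f_1=0,\qquad L_-f_2=0,\qquad L_-f_3=0,
\]
and \eqref{E:kerL} follows from \eqref{E:kernels}.

If $\Phi$ is also $\cG$-invariant, the three conditions in \eqref{E:sym} give
\[
f_1(-y)=f_1(y),\qquad f_3(O_\varphi y)=\re^{\ri\varphi}f_3(y),\qquad f_2(y_1,-y_2,y_3)=-f_2(y).
\]
Since $Q$ is radial, all three functions vanish.
\end{proof}

\begin{proposition}\label{P:IFT}
There is $\delta_0>0$ such that, for $|\delta|\le\delta_0$ and $\tau\in[0,1]$, the equation $\cF(X,\delta,\tau)=0$ has a solution $X_\delta\in\cX_\cG$ which is analytic in $(\delta,\tau)$ and equals $X_0$ at $\delta=0$. The components $\Phi$, $h_{00}$, $h_{jk}$, $B_0$ are even in $\delta$, and
\begin{equation}\label{E:est}
\|X_\delta-X_0\|_\cX\le c|\delta|,\qquad\|\Phi-\Phi_0\|_{\cE^2}\le c\delta^2 .
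\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{L:lin}(a) and \ref{L:Jac}, the map $\pa_X\cF(X_0,0,\tau):\cX_\cG\to\cY_\cG$ is an isomorphism for each $\tau$. The implicit function theorem and the compactness of $[0,1]$ give $X_\delta$, its uniqueness near $X_0$ in $\cX_\cG$, and the first estimate.

Let $X'(y)=(\hat h,\hat B,U-V)(-y)$. The pairs $(X,\delta)$ and $(X',-\delta)$ describe the same fields in \eqref{E:ansatz}. For $X\in\cX_\cG$, invariance under spatial inversion shows that $X'$ differs from $X$ only by the signs of $\hat h_{0j}$ and $\hat B_j$. In particular $X'\in\cX_\cG$ and $X_0'=X_0$. Uniqueness gives $X_{-\delta}=(X_\delta)'$. This proves the evenness, and with it the second estimate.
\end{proof}

\subsection{The gauge conditions}

Let $0<\delta\le\delta_0$, and let $(g,A,\Psi)$ be the fields given by $X_\delta$. They solve \eqref{E:red}. For standing waves each equation of \eqref{E:red} is elliptic in its own unknown, because $g^{jk}$ is negative definite. Suppose that locally $g,A\in C^{k,1/2}$ and $\psi\in C^{k-1,1/2}$, as is true for $k=3$. Schauder theory for the Dirac, Einstein and Maxwell equations, used in this order, raises each index by one. Hence the fields are smooth.

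Take the divergence of the reduced Maxwell equation. By \eqref{E:cons},
\begin{equation}\label{E:ell}
\nabla^\mu\nabla_\mu\ell=0 .
\end{equation}
If $\ell=0$, the Maxwell equation holds, and so $\nabla^\mu T^M_{\mu\nu}=-F_{\nu\mu}\cJ^\mu$. Then $\nabla^\mu T_{\mu\nu}=0$ by \eqref{E:cons}. The contracted Bianchi identity, applied to the reduced Einstein equation, gives in that case
\begin{equation}\label{E:H}
\nabla^\mu\nabla_\mu H_\nu+R_\nu{}^\mu H_\mu=0 .
\end{equation}

Both $\ell$ and $H$ are independent of $t$, and as functions of $y$ they belong to $\cC^2_{7/4}\subset\cC^2_{3/4}$. After division by $-\eps^2$, each of \eqref{E:ell} and \eqref{E:H} has the form
\[
\Delta Z+\eps\delta\,(a_2\pa^2Z+a_1\pa Z+a_0Z)=0,\qquad\|a_i\|_{\cC^0_{11/4-i}}\le c .
\]
Lemma \ref{L:lin}(a) gives $\|Z\|_{\cC^2_{3/4}}\le c\delta^2\|Z\|_{\cC^2_{3/4}}$, so $Z=0$ after decreasing $\delta_0$. We conclude first that $\ell=0$ and then that $H=0$. Therefore $(g,A,\Psi)$ solves the EDM system.

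The metric is uniformly close to $\eta$. The Riemannian metric $2g(\cdot,\pa_t)^2/g_{00}-g$ is thus uniformly equivalent to the Euclidean one. Along a geodesic with velocity $v$, the quantities $g(v,v)$ and $g(v,\pa_t)$ are constant. The Euclidean speed is therefore bounded, and $g$ is geodesically complete.

\subsection{Comparison with the formal approximation}

By \eqref{E:ansatz} and \eqref{E:est},
\begin{equation}\label{E:N}
\kappa N=\delta\Big(\int|U|^2\dd y+O(\delta^2)\Big)=\delta\|Q\|^2\big(1+O(\delta^2)\big).
\end{equation}
This quantity is continuous in $\delta$. It therefore takes every value in an interval $(0,\nu_0]$, with $\nu_0$ independent of $\tau$ and $s$. The formula for $\eps$ follows from $\eps=\tau\delta$ and $\tau\kappa=|Gm^2-e^2|$. In the original units,
\[
\psi(x)=(\delta/\kappa)^{1/2}(m\eps)^{3/2}\,(U+\eps V)(m\eps x).
\]
By \eqref{E:est}, \eqref{E:N} and $\eps\le\delta$, this differs from \eqref{E:form} by at most the amount stated in (i). Part (i) of Theorem \ref{T:main} is proved.

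\section{The far field; proof of Theorem \ref{T:main}(ii)}\label{S:far}

\subsection{Mass and charge}

By \eqref{E:h} and \eqref{E:B}, both $\Delta h$ and $\Delta B$ lie in $\cC^1_{7/2}$. Lemma \ref{L:lin}(b) gives
\[
h=\frac{k}{|y|}+O(|y|^{-3/2}),\qquad k=-\frac1{4\pi}\int\Delta h\,\dd y,
\]
and a similar expansion for $B$. Put $\bar k=k-\frac12\eta\tr_\eta k$. The terms of order $|y|^{-2}$ in the identity $H=0$ give $\bar k_{j\nu}y_j=0$ for all $y$. Only $\bar k_{00}$ can thus be nonzero, which means that $k=k_{00}\I$.

The number $k_{00}$ is analytic in $(\delta,\tau)$ by \eqref{E:h}. It is even in $\delta$ by Proposition \ref{P:IFT}, and it equals $-2s\|Q\|^2$ at $\delta=0$. Returning to the original units, we obtain the expansion of $g$ in (ii) with
\[
M=-\frac{m\delta\,k_{00}}{2\kappa}=smN\big(1+O(\delta^2)\big).
\]
For a metric with this expansion, $M$ is the ADM mass. The expansion of $B_0$ gives that of $A_0$. Integrating $\pa_j(\sqrt{|g|}F^{j0})=4\pi e\sqrt{|g|}\cJ^0$ over $\R^3$ gives $q=eN$.

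\subsection{The dipole terms}

Let $w=(h_{0j},B_j)_{j=1,2,3}$. It is an odd function of $y$, by invariance under spatial inversion. Equations \eqref{E:h} and \eqref{E:B} give $\|\Delta w\|_{\cC^0_{7/2}}\le c\eps$, and $\int\Delta w=0$ by oddness. Hence
\[
\|w\|_{\cC^2_{3/2}}\le c\eps
\]
by Lemma \ref{L:lin}(a),(b).

Consider the transformation $t\mapsto-t$ combined with $A\mapsto-A$. It changes the sign of $w$ and fixes the other components of $(h,B)$. The part of \eqref{E:red} without the spinor is equivariant under it. The sum of the vacuum terms in the equations for $w$ is therefore odd in $w$, and can be written as
\[
a_2\pa^2w+a_1\pa w+a_0w,\qquad\|a_i\|_{\cC^0_{11/4-i}}\le c .
\]
Its $\cC^0_{17/4}$ norm is at most $c\eps$, and it enters the equations with the factor $\eps\delta$. The terms containing the spinor decay exponentially. Thus $\Delta w\in\cC^0_{17/4}$. By Lemma \ref{L:lin}(b), $w$ equals a linear function of $y$ divided by $|y|^3$, up to $O(|y|^{-9/4})$.

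The one-forms $h_{0j}\dd y^j$ and $B_j\dd y^j$ are invariant under $O_\varphi$. By the $\PT$-symmetry they change sign under $y_2\mapsto-y_2$. Their dipole terms are therefore multiples of $|y|^{-3}(y_1\dd y_2-y_2\dd y_1)$. This proves the remaining expansions in (ii), with some constants $J$ and $\mathfrak m$.

To compute $\mathfrak m$, let $\mathbf z=(0,0,1)$. The product rule for the Pauli matrices gives
\[
2\Real(U_0^\dagger\alpha^jV_0)=s\Real\big(-\ri\,U_0^\dagger\alpha^j\alpha^k\pa_kU_0\big)=\tfrac s2\curl(Q^2\mathbf z)_j .
\]
The corrections to $(\eps^3\delta)^{-1}\cJ_j$ which come from the metric and the frame are $O(\eps^2\delta)$, because $h_{0j}=O(\eps)$. Together with \eqref{E:est} this shows that
\[
-\Delta B_j=-2\pi s\eps\,\curl(Q^2\mathbf z)_j+O(\eps\delta^2)\quad\text{in }\cC^0_{17/4}.
\]
The dipole term of $\cN\curl(Q^2\mathbf z)$ is $\|Q\|^2\,\mathbf z\times y/|y|^3$. By \eqref{E:units} and \eqref{E:N},
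\[
\mathfrak m=\frac{se\delta\|Q\|^2}{2m\kappa}\big(1+O(\delta^2)\big)=\frac{seN}{2m}\big(1+O(\delta^2)\big).
\]

\subsection{The angular momentum}

We work in the original units. The Killing field $K=x_1\pa_2-x_2\pa_1$ satisfies $\nabla_\nu\nabla^\mu K^\nu=R^\mu{}_\nu K^\nu$ and $K^0=0$. The expansions just proved give
\[
r^{-1}x_j\nabla^0K^j=-3GJ\,(x_1^2+x_2^2)\,r^{-4}+O(r^{-9/4}),
\]
and the integral of this function over large spheres tends to $-8\pi GJ$. The divergence theorem and the Einstein equation then give Komar's formula
\begin{equation}\label{E:Komar}
J=-\int_{\R^3}(T^D+T^M)^{0\nu}K_\nu\,\sqrt{|g|}\,\dd x .
\end{equation}

Let $\gamma^{\mu\nu}$ and $\gamma^{\lambda\mu\nu}$ be the antisymmetrized products of $\gamma$-matrices, and put
\[
t^{\mu\nu}=\Real(\ri\bar\Psi\gamma^\mu D^\nu\Psi),\qquad\Sigma^{\lambda\mu\nu}=\ri\bar\Psi\gamma^{\lambda\mu\nu}\Psi .
\]
The tensor $\Sigma$ is real, while $\bar\Psi\gamma^{\mu\nu}\Psi$ is imaginary. We have $\gamma^{\lambda\mu\nu}=\gamma^{\mu\nu}\gamma^\lambda-\gamma^\mu g^{\nu\lambda}+\gamma^\nu g^{\mu\lambda}$. With the Dirac equation this gives $\nabla_\lambda\Sigma^{\lambda\mu\nu}=-2(t^{\mu\nu}-t^{\nu\mu})$, which is Belinfante's identity
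\[
(T^D)^{\mu\nu}=t^{\mu\nu}+\tfrac14\nabla_\lambda\Sigma^{\lambda\mu\nu}.
\]
Contracting with $K_\nu$ and writing $A_K=A_\nu K^\nu$, we find
\[
(T^D)^{\mu\nu}K_\nu=\Real(\ri\bar\Psi\gamma^\mu\mathsf L_K\Psi)-eA_K\cJ^\mu+\tfrac14\nabla_\lambda(\Sigma^{\lambda\mu\nu}K_\nu),
\]
where $\mathsf L_K$ is the Lie derivative of spinors:
\[
\mathsf L_K\Psi=\nabla_K\Psi+\tfrac14(\nabla_\lambda K_\nu)\gamma^\lambda\gamma^\nu\Psi=K\Psi+\tfrac14\,g(E_a,[K,E_b])\,\hat\gamma^a\hat\gamma^b\Psi .
\]
Since $g$ is axisymmetric, the frame \eqref{E:frame} satisfies $[K,E_1]=-E_2$, $[K,E_2]=E_1$ and $[K,E_0]=[K,E_3]=0$. By \eqref{E:sym},
\[
\mathsf L_K\Psi=\ri\diag(0,1,0,1)\Psi+\tfrac\ri2\diag(1,-1,1,-1)\Psi=\tfrac\ri2\Psi .
\]

The axisymmetry of $A$ gives $K^\nu F_{\nu\lambda}=-\pa_\lambda A_K$. Hence, by the Maxwell equation,
\[
(T^M)^{0\nu}K_\nu=eA_K\cJ^0+\tfrac1{4\pi}\nabla_\lambda(F^{0\lambda}A_K).
\]
Adding the two contributions, we obtain
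\[
(T^D+T^M)^{0\nu}K_\nu=-\tfrac12\cJ^0+|g|^{-1/2}\pa_j\Big(\sqrt{|g|}\,\big(\tfrac14\Sigma^{j0\nu}K_\nu+\tfrac1{4\pi}F^{0j}A_K\big)\Big).
\]
The last term integrates to zero, since $\Sigma$ decays exponentially and $F^{0j}A_K=O(r^{-3})$. Now \eqref{E:Komar} gives $J=N/2$, and the proof of Theorem \ref{T:main} is complete.

\section{The symmetry conditions revisited}\label{S:uniq}

Conditions \eqref{E:sym} were imposed to make $\cL$ invertible. In fact they only fix the position, the axis and the phase of the solution. The group $SU(2)$ acts as in Lemma \ref{L:sym}, with $S=\diag(\mathsf u,\mathsf u)$ for $\mathsf u\in SU(2)$ and with $O$ the corresponding rotation. Every bound state of the form \eqref{E:ansatz}, written in the frame \eqref{E:frame} and in the gauge $\ell=0$, $H=0$, is a zero of $\cF$.

\begin{proposition}\label{P:uniq}
There are absolute constants $\rho,\delta_1>0$ such that the following holds for $0<\delta\le\delta_1$. If $X\in\cX$ satisfies $\cF(X,\delta,\tau)=0$ and $\|X-X_0\|_\cX\le\rho$, then $X$ is the image of $X_\delta$ under a translation and an element of $SU(2)$. In particular, the corresponding solution is axisymmetric and has $J=N/2$.
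\end{proposition}

\begin{proof}
Let $\pi(X)\in\R^6$ consist of the real $L^2$ products of $U$ with the six functions in \eqref{E:kerL}. By \eqref{E:sym}, $\pi$ vanishes on $\cX_\cG$. In particular $\pi(X_0)=\pi(X_\delta)=0$.

The group $SU(2)$ acts simply transitively on the unit sphere of the range of $\Pi_+$. Hence \eqref{E:kerL} is the tangent space at $U_0$ to its orbit under translations and $SU(2)$, and this orbit has dimension six. For an element $\mathsf a$ of this group, $\pi(\mathsf aX)$ is a smooth function of $(\mathsf a,X)$, because the action can be moved onto the test functions. Its derivative in $\mathsf a$ at $({\rm id},X_0)$ is invertible. So there is an $\mathsf a$ within $c\rho$ of the identity with $\pi(\mathsf aX)=0$.

Such elements act on $\cX$ with uniformly bounded norm, and $\mathsf a\mapsto\mathsf aX_0$ is Lipschitz. Therefore $\|\mathsf aX-X_0\|_\cX\le c\rho$. By equivariance, $\cF(\mathsf aX,\delta,\tau)=0$.

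By Lemma \ref{L:Jac}, the operator $\pa_X\cF(X_0,0,\tau)$ is Fredholm and is injective on $\ker\pi$. It is thus bounded below on $\ker\pi$, uniformly in $\tau\in[0,1]$. Applying the mean value theorem to $\cF(\mathsf aX,\delta,\tau)-\cF(X_\delta,\delta,\tau)=0$, we get
\[
\|\mathsf aX-X_\delta\|_\cX\le c(\rho+\delta)\|\mathsf aX-X_\delta\|_\cX .
\]
For small $\rho$ and $\delta_1$ this forces $\mathsf aX=X_\delta$.
\end{proof}

\end{document}
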